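\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{prob}{Problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The Bessmertny\u\i\ class in three and four variables]{On the Coincidence of the Bessmertny\u\i\ Class with the Class of Homogeneous Positive Holomorphic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
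It is shown that every operator-valued homogeneous positive holomorphic function of $N$ variables is a Schur complement of a linear pencil with positive semidefinite coefficients if and only if $N\le 3$. The same answer is obtained for the real and the rational classes, and with the positive orthant replaced by any proper convex cone. After de-homogenization, the results prove the McCarthy Champagne conjecture on local and global operator monotonicity for rectangles in the plane, and disprove it in three or more variables.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{long resolvent representation} of a function $f$ expresses it as the Schur complement
\begin{equation}\label{eq:sc}
f(z)=a(z)-b(z)d(z)^{-1}c(z)
\end{equation}
of a linear pencil
\begin{equation}\label{eq:lp}
A(z)=z_1A_1+\cdots+z_NA_N=\begin{bmatrix}a(z)&b(z)\\ c(z)&d(z)\end{bmatrix}\in L(\cU\oplus\cH),
\end{equation}
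where $\cU$ and $\cH$ are Hilbert spaces. The notion comes from Bessmertny\u\i's work on passive electrical networks \cite{Bes}. Let $\Pi$ be the open right half-plane and $\Omega_N=\bigcup_{|\lambda|=1}\lambda\Pi^N$. Following Kalyuzhny\u\i-Verbovetzki\u\i\ \cite{KV}, denote by $\cB_N(\cU)$ the class of functions \eqref{eq:sc} on $\Omega_N$ with positive semidefinite (PSD) coefficients $A_k$. It is contained in the class $\cP_N(\cU)$ of holomorphic functions $f:\Omega_N\to L(\cU)$ that satisfy
\begin{equation}\label{eq:hom}
f(\lambda z)=\lambda f(z)\quad(\lambda\in\C\setminus\{0\}),\qquad f(\bar z)=f(z)^*,
\end{equation}
and $\re f(z)\ge0$ for $z\in\Pi^N$.

Three related pairs of classes are considered in \cite{KV}. For an anti-unitary involution $\iota$ of $\cU$, the classes $\iota\R\cB_N(\cU)\subset\iota\R\cP_N(\cU)$ are cut out by the condition $\iota f(\bar z)\iota=f(z)$. The class $\cP_N^{n\times n}$ consists of the rational functions in $\cP_N(\C^n)$, and $\cB_N^{n\times n}$ of those that have a representation with PSD coefficients and $\dim\cH<\infty$. Requiring in addition $f(\bar z)=\overline{f(z)}$, respectively real $A_k$, gives $\R\cP_N^{n\times n}$ and $\R\cB_N^{n\times n}$.

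By the main theorem of \cite{KV} (Theorem 7.1 there), a function $f\in\cP_N(\cU)$ lies in $\cB_N(\cU)$ exactly when
\begin{equation}\label{eq:calc}
\re f(R_1,\dots,R_N)\ge0\quad\text{for all commuting strictly accretive }R_k.
\end{equation}
For $N\le2$ this condition is automatic. Problem 1 of \cite{KV} asks for which $N\ge3$ the four inclusions above are proper. Ball and Kaliuzhnyi-Verbovetskyi \cite{BKV} proved that rational functions in $\cB_N(\C^n)$ have finite-dimensional representations, and recorded Problem 1 as open. Since von Neumann's inequality fails for three commuting contractions, one might expect \eqref{eq:calc} to be a real restriction for $N=3$. We prove that it is automatic for $N=3$ and is not automatic for any $N\ge4$. This solves the problem for all four pairs.

Several earlier results are close to ours. For scalar rational functions of three variables whose numerator defines a smooth curve, a representation can be read off from the interlacer construction of Plaumann and Vinzant \cite{PV} for the Hermitian Helton--Vinnikov theorem; see also \cite{Kn}. Our argument needs neither rationality nor finite-dimensional values. In the other direction, Kummer, Plaumann and Vinzant \cite{KPV} found, using the V\'amos matroid, a Wronskian of stable polynomials that is not a sum of squares. This is the obstruction we use, and their example can also be turned into a function outside the Bessmertny\u\i\ class. We construct a different example because we need an additional property. The preprint \cite{Bes21} asserts that $\R\cB_N^{n\times n}=\R\cP_N^{n\times n}$ for every $N$. Theorem~\ref{thm:four} shows that this assertion is incorrect for $N\ge4$, and we do not rely on that preprint.

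The additional property concerns operator monotonicity. Let $\HH$ be the open upper half-plane and let $E\subset\R^M$ be open. Denote by $\cL(E)$ the class of functions $g$ that are holomorphic on an open set containing $\HH^M\cup E$, are real on $E$, and satisfy
\begin{equation}\label{eq:loewner}
g(z)-\overline{g(\zeta)}=\sum_{k=1}^M(z_k-\bar\zeta_k)\Phi_k(z,\zeta),\qquad z,\zeta\in\HH^M,
\end{equation}
with PSD kernels $\Phi_k$. Agler, McCarthy and Young \cite{AMY} identified these functions with the locally operator monotone ones. A function is \emph{globally operator monotone} on $E$ if $g(S)\le g(T)$ whenever $S$ and $T$ are $M$-tuples of commuting Hermitian matrices with joint spectra in $E$ and $S_k\le T_k$ for all $k$. The \emph{McCarthy Champagne conjecture}, as formulated in \cite{BPT}, states that for convex $E$ every $g\in\cL(E)$ is globally operator monotone. On rectangles in $\R^2$ it was proved for rational functions in \cite{AMY} and for quasi-rational ones in \cite{BPT}. We prove it for all functions on such rectangles, and give a rational counterexample for every $M\ge3$.

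Section~\ref{sec:classes} extends the classes to arbitrary cones and gives a dual criterion for a representation to exist. Section~\ref{sec:three} verifies the criterion in three variables. Section~\ref{sec:rat} treats rational and real functions, and Section~\ref{sec:dehom} treats de-homogenization. The counterexample is constructed in Section~\ref{sec:four}. Section~\ref{sec:concl} collects the results and states what remains open.

\section{The classes of homogeneous positive functions on a cone}\label{sec:classes}

By a \emph{cone} we mean a nonempty open convex cone $K\subset\R^N$ whose closure contains no line. Put $T_K=K+i\R^N$ and $\Omega_K=\bigcup_{|\lambda|=1}\lambda T_K$. Let $\cP_K(\cU)$ consist of the holomorphic functions $f:\Omega_K\to L(\cU)$ that satisfy \eqref{eq:hom} and have $\re f\ge0$ on $T_K$.

A pencil with bounded selfadjoint coefficients is \emph{$K$-positive} if $A(x)\ge0$ for all $x\in K$. Since $K$ is open, for each $x\in K$ there is a constant $C_x$ such that
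\begin{equation}\label{eq:dom}
-C_xA(x)\le A_k\le C_xA(x),\qquad k=1,\dots,N,
\end{equation}
for every $K$-positive pencil. Let $\cB_K(\cU)$ consist of the functions \eqref{eq:sc} for which the pencil is $K$-positive and $d(z)$ is boundedly invertible on $\Omega_K$. For such a function put $\psi(z)=\col[I,\,-d(z)^{-1}c(z)]$. Then
\begin{equation}\label{eq:psi}
A(z)\psi(z)=\col[f(z),\,0],
\end{equation}
so $f(z)=\psi(z)^*A(z)\psi(z)$ and $\cB_K(\cU)\subset\cP_K(\cU)$. For $K=\R_+^N$, where $\R_+=(0,\infty)$, these are the classes of the Introduction.

Let $z^1,\dots,z^n\in T_K$, with repetitions allowed. Call $Y\in\C^{n\times n}$ \emph{admissible} for these points if there are $a_1,\dots,a_r\in K$ and $v^1,\dots,v^n\in\C^r$ such that
\begin{equation}\label{eq:adm}
Y_{ij}z^j+\overline{Y_{ji}}\,\overline{z^i}=\sum_{m=1}^r v^j_m\overline{v^i_m}\,a_m,\qquad i,j=1,\dots,n.
\end{equation}
Call $Z\subset T_K$ a \emph{set of uniqueness} if no nonzero holomorphic function on $\Omega_K$ that is homogeneous of degree one vanishes on $Z$.

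The next lemma combines a cone separation argument in the manner of Agler \cite{Ag} with the construction in the proof of \cite[Theorem 2.7]{KV}.

\begin{lem}\label{lem:dual}
Let $f\in\cP_K(\cU)$ and let $Z$ be a set of uniqueness. Suppose that
\begin{equation}\label{eq:test}
\big[\,Y_{ij}f(z^j)+\overline{Y_{ji}}f(z^i)^*\,\big]_{i,j=1}^n\ge0
\end{equation}
for all $z^1,\dots,z^n\in Z$ and all admissible $Y$. Then $f\in\cB_K(\cU)$.
\end{lem}

\begin{proof}
Fix $z^1,\dots,z^n\in Z$ and $u^1,\dots,u^n\in\cU$. We claim that there is a $K$-positive pencil $\Phi$ of $n\times n$ matrices with
\begin{equation}\label{eq:fin}
\Phi(z^j)_{ij}=\langle f(z^j)u^j,u^i\rangle,\qquad i,j=1,\dots,n.
\end{equation}
As $\Phi$ ranges over the $K$-positive pencils, the matrices $[\Phi(z^j)_{ij}]$ form a convex cone. This cone is closed, because the numbers $\re\Phi(z^j)_{jj}=\Phi(\re z^j)_{jj}$ bound the coefficients of $\Phi$ by \eqref{eq:dom}.

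Suppose that the claim fails. Then there is a matrix $Y$ with
\[
\re\sum_{i,j}Y_{ij}\langle f(z^j)u^j,u^i\rangle<0\le 2\re\sum_{i,j}Y_{ij}\Phi(z^j)_{ij}=\sum_{i,j}\Phi(q_{ij})_{ij}
\]
for all $K$-positive $\Phi$, where $q_{ij}$ is the left-hand side of \eqref{eq:adm}. After replacing $Y$ by $Y+\eps I$ with small $\eps>0$, the first inequality persists and the second is strict for $\Phi\ne0$. Under the pairing $\sum\Phi(q_{ij})_{ij}$, the $K$-positive pencils form the dual of the convex cone $\mathcal C$ of all right-hand sides of \eqref{eq:adm}. Hence $(q_{ij})$ is interior to the closure of $\mathcal C$, and so lies in $\mathcal C$. Thus $Y$ is admissible, which contradicts \eqref{eq:test}.

Apply the claim to all pairs formed from a finite subset of $Z$ and an orthonormal basis of a finite-dimensional subspace of $\cU$. By \eqref{eq:dom}, the norm of the block corresponding to two points $z,\zeta$ has a bound depending only on $z$, $\zeta$ and $f$. Compactness in the weak operator topology therefore yields Hermitian kernels $\Phi_k:Z\times Z\to L(\cU)$ such that $\sum x_k\Phi_k$ is a PSD kernel for each $x\in K$, and $f(z)=\sum z_k\Phi_k(z,\zeta)$.

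Fix $e\in K$ and factor $\sum e_k\Phi_k(z,\zeta)=\varphi(\zeta)^*\varphi(z)$, where the ranges of the operators $\varphi(z)$ span a dense subspace of a Hilbert space $\mathcal M$. By \eqref{eq:dom} there is a $K$-positive pencil $B$ on $\mathcal M$ with $B(e)=I$ and
\begin{equation}\label{eq:B}
f(z)=\varphi(\zeta)^*B(z)\varphi(z),\qquad z,\zeta\in Z.
\end{equation}
Fix $z^0\in Z$, and let $\cH$ be the closed span of the ranges of all $\varphi(z)-\varphi(z^0)$. Define $V:\cU\oplus\cH\to\mathcal M$ by $V(u,h)=\varphi(z^0)u+h$, and put $A(z)=V^*B(z)V$. The block $d(z)$ is a compression of $B(z)$. By \eqref{eq:dom} it has strictly positive real part on $T_K$, so it is invertible on $\Omega_K$. By \eqref{eq:B},
\[
A(z)\col[I,\ \varphi(z)-\varphi(z^0)]=V^*B(z)\varphi(z)=\col[f(z),\,0],\qquad z\in Z.
\]
Hence \eqref{eq:sc} holds on $Z$, and therefore on $\Omega_K$.
\end{proof}

\section{The case of three variables}\label{sec:three}

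We place the points $z^j$ on an algebraic curve and deduce \eqref{eq:test} from the maximum principle in one variable. A reduction to a curve also underlies the treatment of And\^o's inequality by Agler and McCarthy \cite{AM}.

Let $K\subset\R^3$ be a cone. After a linear change of variables,
\[
K=\{t(\alpha,\beta,1):\ t>0,\ (\alpha,\beta)\in D\},
\]
where $D\subset\R^2$ is bounded, open and convex. For $f\in\cP_K(\cU)$ put $g(x,y)=f(x,y,1)$. Take points $a_m=(\alpha_m,\beta_m,1)\in K$, $m=1,\dots,r$, and a Hermitian $r\times r$ matrix $H$. Set
\[
\mathsf A=\operatorname{diag}(\alpha_m),\quad \mathsf B=\operatorname{diag}(\beta_m),\quad J(y)=yI-\mathsf B,\quad \Psi(y)=\mathsf A+HJ(y).
\]
For a unit vector $v\in\C^r$ write $a_v=(\alpha_v,\beta_v,1)=\sum_m|v_m|^2a_m$. These points lie in a compact subset of $K$.

\begin{lem}\label{lem:curve}
If $x$ is an eigenvalue of $\Psi(y)$ and $(x,y)\notin\R^2$, then $(x,y,1)\in\Omega_K$.
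\end{lem}

\begin{proof}
Let $v$ be a unit eigenvector. The number $\langle(x-\mathsf A)v,J(y)v\rangle=\langle HJ(y)v,J(y)v\rangle$ is real. The function $\im[(x-\alpha)(\bar y-\beta)]$ is affine in $(\alpha,\beta)\in\R^2$, so it follows that $\im[(x-\alpha_v)(\bar y-\beta_v)]=0$. Thus $(x,y,1)=a_v+\zeta\xi$ with $\xi\in\R^3$ and $\zeta\in\C\setminus\R$. For one of the two numbers $\lambda=\pm i\bar\zeta$, the real part of $\lambda(x,y,1)$ is $|\im\zeta|\,a_v\in K$.
\end{proof}

We may therefore define a holomorphic $L(\cU\otimes\C^r)$-valued function on $\HH$ by
\begin{equation}\label{eq:W}
W(y)=-\frac1{2\pi i}\oint g(x,y)\otimes(x-\Psi(y))^{-1}J(y)^{-1}\,dx,
\end{equation}
where the integral is taken over small circles around the eigenvalues of $\Psi(y)$.

\begin{prop}\label{prop:W}
One has $\im W(y)\ge0$ for all $y\in\HH$.
\end{prop}

\begin{proof}
For fixed $y$, the operator $W(y)$ depends continuously on $\mathsf A$, $\mathsf B$, $H$, and on $f$ under locally uniform convergence. This allows two reductions.

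\textbf{Step 1: we may assume that $g$ is bounded.} Adding a small positive multiple of $z_3I$ to $f$, we may assume that $\re f$ is strictly positive at each point of $T_K$. For $0<\eps<1$ the function
\[
b_\eps(\zeta)=(\zeta^{\eps-1}+\eps)^{-1}
\]
is holomorphic and bounded on $\C\setminus(-\infty,0]$, and $\arg b_\eps(\zeta)$ lies between $0$ and $\arg\zeta$. So for $z\in T_K$ it maps the half-plane $\{\zeta:\re(z_3\zeta)>0\}$, which contains $1$, into itself. By von Neumann's inequality for this half-plane, the function $f_\eps(z)=z_3\,b_\eps(f(z)/z_3)$ belongs to $\cP_K(\cU)$ and satisfies $\|f_\eps(z)\|\le|z_3|\sup|b_\eps|$. Moreover $f_\eps\to f$ locally uniformly as $\eps\to0$.

\textbf{Step 2: general position.} Let $\Delta(X)$ be the discriminant of the characteristic polynomial of a matrix $X$, and put $\delta(y)=\Delta(\Psi(y))$. We may assume that the $\beta_m$ are distinct, that $\Delta(H)\ne0$, that $\delta(\beta_m)\ne0$ for all $m$, and that $\delta$ has only simple zeros.

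Indeed, each condition is implied by the nonvanishing of a polynomial in the entries of $\mathsf A,\mathsf B,H$, and it suffices to make this polynomial nonzero for some complex entries. Only the last condition needs comment, and only for $r\ge2$. For $\mathsf B=0$, the pencils $\mathsf A+yH$ are, up to similarity, all pencils with diagonalizable constant term. The polynomial $\Delta$ is irreducible: its factors are invariant under conjugation by $SL_r(\C)$, hence are polynomials in the coefficients of the characteristic polynomial, and the classical discriminant is irreducible. So the restriction of $\Delta$ to a generic line has full degree and simple zeros.

Where $\delta(y)\ne0$, let $x_j(y)$ be the eigenvalues of $\Psi(y)$ and $E_j(y)$ its spectral projections. These are locally holomorphic, and
\begin{equation}\label{eq:Wsum}
W(y)=\sum_{j=1}^r g(x_j(y),y)\otimes F_j(y),\qquad F_j=-E_jJ^{-1}.
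\end{equation}
Let $\Sigma$ be the finite set consisting of the $\beta_m$ and the real zeros of $\delta$.

\textbf{Step 3: behavior near $y_0\in\R\setminus\Sigma$.} We show that $\im W(s+i\tau)\ge-C\tau I$ for real $s$ near $y_0$ and small $\tau>0$.

The matrix $J(s)\Psi(s)=J\mathsf A+JHJ$ is Hermitian, so $\Psi(s)^*=J\Psi(s)J^{-1}$. Hence the nonreal eigenvalues of $\Psi(s)$ come in pairs $x_{j'}=\bar x_j$, with $F_{j'}(s)=F_j(s)^*$. By Lemma~\ref{lem:curve} and \eqref{eq:hom}, such a pair contributes to \eqref{eq:Wsum} a function that is holomorphic near $y_0$ and selfadjoint for real $y$. Its imaginary part is $O(\tau)$.

Now let $x_j(y_0)$ be real. Since this eigenvalue is simple, $x_j(s)$ is real for $s$ near $y_0$. Let $v=v(s)$ be a unit eigenvector. Then $v^*J(s)$ is a left eigenvector, and simplicity gives
\[
\kappa:=v^*J(s)v=s-\beta_v\ne0,\qquad E_j(s)=\frac{vv^*J(s)}{\kappa},\qquad F_j(s)=-\frac{vv^*}{\kappa}.
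\]
Since $\Psi'=H$ and $HJ(s)v=(x_j(s)-\mathsf A)v$, we also have
\[
x_j'(s)=\frac{v^*J(s)Hv}{\kappa}=\frac{x_j(s)-\alpha_v}{\kappa}.
\]
Thus the curve $z(y)=(x_j(y),y,1)$ satisfies $z'(s)=(z(s)-a_v)/\kappa$; that is, its tangent line passes through the point $a_v\in K$. Put $\lambda=i\kappa/(1+i\tau/\kappa)$. Then, uniformly for $s$ near $y_0$,
\[
\lambda\,z(s+i\tau)=i\kappa\,z(s)+\tau a_v+O(\tau^2).
\]
This point lies in $T_K$ for small $\tau>0$. Therefore $g_j:=f(z(s+i\tau))$ satisfies $\re(\lambda g_j)\ge0$. As $g$ is bounded and $\lambda=i\kappa+O(\tau)$, we get $-\kappa\im g_j\ge-C\tau I$. Consequently
\[
\im\big(g_j\otimes F_j(s+i\tau)\big)=(-\kappa\im g_j)\otimes\frac{vv^*}{\kappa^2}+O(\tau)\ge-C'\tau I.
\]

\textbf{Step 4: behavior near $\Sigma$ and at infinity.} The formula $E_j=\prod_{k\ne j}(\Psi-x_k)/(x_j-x_k)$ gives $\|E_j\|\le C|\delta|^{-1/2}$ on bounded sets. Hence $W(y)=O(|y-y_0|^{-1/2})$ near a real zero $y_0$ of $\delta$.

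Near $\beta_m$ we have
\[
F_j(y)=\frac{E_j(\beta_m)\mathbf e_m\mathbf e_m^*}{\beta_m-y}+O(1),
\]
where $\mathbf e_m$ is the $m$th standard basis vector. Since $\Psi(\beta_m)\mathbf e_m=\alpha_m\mathbf e_m$, the numerator vanishes except for the one index $j$ with $x_j(\beta_m)=\alpha_m$, for which it equals $\mathbf e_m\mathbf e_m^*$. The function $g$ is holomorphic at $(\alpha_m,\beta_m)$, so
\[
W(y)=\frac{f(a_m)\otimes\mathbf e_m\mathbf e_m^*}{\beta_m-y}+O(1).
\]
Because $f(a_m)\ge0$, the operator $\im W$ is bounded below near $\beta_m$.

Finally, $\Psi(y)/y\to H$ as $y\to\infty$, and $H$ has simple eigenvalues. So the $E_j$ are bounded at infinity, and $W(y)\to0$.

\textbf{Step 5: conclusion.} For a vector $\xi$ and $\eps>0$, consider the harmonic function
\[
\langle\im W(y)\xi,\xi\rangle+\eps\sum_{y_0\in\Sigma}\re\big(-i(y-y_0)\big)^{-3/4},\qquad y\in\HH.
\]
Each term of the sum is at least $\cos(3\pi/8)\,|y-y_0|^{-3/4}$. By Steps 3 and 4, the function has nonnegative lower limit at every point of $\R\cup\{\infty\}$. Hence it is nonnegative, and it remains to let $\eps\to0$.
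\end{proof}

\begin{thm}\label{thm:three}
If $N\le3$, then $\cB_K(\cU)=\cP_K(\cU)$ for every cone $K\subset\R^N$ and every Hilbert space $\cU$.
\end{thm}

\begin{proof}
Let $N=3$ and $f\in\cP_K(\cU)$. We apply Lemma~\ref{lem:dual} to the set of uniqueness $Z=\{(x,y,1)\in T_K:\ y\in\HH\}$. Let $z^j=(x^j,y^j,1)\in Z$, and let $Y$ satisfy \eqref{eq:adm}. After rescaling the $v^j$, we may assume that $a_m=(\alpha_m,\beta_m,1)$. Put
\[
w^j=J(y^j)v^j,\qquad p^j=(x^j-\mathsf A)v^j.
\]
It suffices to prove \eqref{eq:test} for $Y+\eps I$. This change appends the points $\re z^1,\dots,\re z^n$ to the list of the $a_m$, and appends the coordinates of $\sqrt{2\eps}\,\mathbf e_j$ to $v^j$. Since $y^j\ne\re y^j$, we may thus assume that $w^1,\dots,w^n$ are linearly independent.

By \eqref{eq:adm},
\[
\langle p^j,w^i\rangle-\langle w^j,p^i\rangle
=\sum_m v^j_m\overline{v^i_m}\det\big(z^j,\overline{z^i},a_m\big)
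=\det\big(z^j,\overline{z^i},Y_{ij}z^j+\overline{Y_{ji}}\,\overline{z^i}\big)=0.
\]
Hence there is a Hermitian matrix $H$ with $Hw^j=p^j$ for all $j$, that is, $\Psi(y^j)v^j=x^jv^j$. For the corresponding function \eqref{eq:W},
\[
W(y^j)(u\otimes w^j)=-f(z^j)u\otimes v^j,\qquad u\in\cU.
\]
The last two coordinates of \eqref{eq:adm} give
\[
\langle v^j,w^i\rangle=-Y_{ij}\big(y^j-\overline{y^i}\big),\qquad
\langle w^j,v^i\rangle=\overline{Y_{ji}}\big(y^j-\overline{y^i}\big).
\]
Therefore, for $u^1,\dots,u^n\in\cU$,
\[
\Big\langle\frac{W(y^j)-W(y^i)^*}{y^j-\overline{y^i}}(u^j\otimes w^j),\,u^i\otimes w^i\Big\rangle
=\big\langle\big(Y_{ij}f(z^j)+\overline{Y_{ji}}f(z^i)^*\big)u^j,u^i\big\rangle.
\]
By Proposition~\ref{prop:W} and the Nevanlinna representation, the kernel on the left is PSD. Summing over $i$ and $j$ proves \eqref{eq:test}.

If $N<3$, regard $f$ as a function for the cone $K\times\R_+^{3-N}$ that does not depend on the new variables. In the resulting pencil, replace each new variable by a linear form that is positive on $K$.
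\end{proof}

\section{The rational and the ``real'' cases}\label{sec:rat}

For the orthant, part (i) of the corollary below is due to Ball and Kaliuzhnyi-Verbovetskyi \cite{BKV}. The following lemma gives a short proof for all cones.

\begin{lem}\label{lem:poly}
Let $f=P/Q\in\cB_K(\C^n)$, where $P$ is a matrix polynomial and $Q$ is a scalar polynomial. Then, for any representation of $f$ as in Section~\ref{sec:classes}, the function $Q\psi$ is a polynomial.
\end{lem}

\begin{proof}
Fix $e\in K$. A constant block triangular congruence of the pencil preserves $f$, multiplies $\psi$ on the left by a constant invertible operator, and achieves $d(e)=I$ and $c(e)=0$. For $x\in K$ and nonreal $\tau$ we then have
\[
f(x+\tau e)=a(x+\tau e)-c(x)^*(\tau+d(x))^{-1}c(x).
\]
Suppose that $Q(x)\ne0$, and write $q(\tau)=Q(x+\tau e)=\sum_kq_k(x)\tau^k$. By Stieltjes inversion, the spectral measure of $-d(x)$ at each vector $c(x)u$ is carried by the zeros of $q$. Hence $q(-d(x))c(x)=0$, and so
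\[
Q(x)d(x)^{-1}c(x)=\sum_{k\ge1}q_k(x)(-d(x))^{k-1}c(x).
\]
The right-hand side is a polynomial in $x$, and the identity extends to $\Omega_K$.
\end{proof}

\begin{cor}\label{cor:rat}
Let $f=P/Q\in\cB_K(\C^n)$ be rational.
\begin{enumerate}
\item[(i)] The representation can be chosen with $\dim\cH<\infty$. If $f(\bar z)=\overline{f(z)}$, its coefficients can moreover be chosen real.
\item[(ii)] If $n=1$ and $P,Q$ are real, then for each $y\in K$ the Wronskian $Q\,D_yP-P\,D_yQ$ is a sum of squares of real polynomials. Here $D_y$ denotes the derivative in the direction $y$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) By Lemma~\ref{lem:poly}, the ranges of the operators $d(z)^{-1}c(z)$ span a finite-dimensional space $\cH_0$. Compressing the pencil to $\C^n\oplus\cH_0$ preserves $K$-positivity, the invertibility of $d(z)$, and \eqref{eq:psi}.

In the real case, regard $\langle A(x)(u,h),(u,h)\rangle$ as a quadratic form on the real vector space $\R^n\oplus\cH_0$. For $x\in K$ its minimum over $h$ is $u^Tf(x)u$, and $f(x)$ is real symmetric. So the Schur complement of this real symmetric pencil is $f$.

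(ii) By \eqref{eq:psi}, $f(z)-f(x)=\psi(x)^*A(z-x)\psi(z)$ for $x\in K$. Hence $Q(x)^2D_yf(x)=\|A(y)^{1/2}Q(x)\psi(x)\|^2$, and Lemma~\ref{lem:poly} applies.
\end{proof}

\section{De-homogenization}\label{sec:dehom}

In this section $N=M+1$. The first lemma shows that the de-homogenizations of scalar functions in $\cP_N$ can be recognized on $\HH^M\cup\R_+^M$ alone; compare \cite[Section 5]{KV}. Its proof is the usual Fourier transform proof of the tube theorem.

\begin{lem}\label{lem:hom}
Let $g$ be holomorphic on an open set containing $\HH^M\cup\R_+^M$, with $g>0$ on $\R_+^M$ and $\im g\ge0$ on $\HH^M$. Then $f(z)=z_Ng(z_1/z_N,\dots,z_M/z_N)$ extends to a function in $\cP_N(\C)$.
\end{lem}

\begin{proof}
Extend $g$ to $(-\HH)^M$ by reflection. Put $G(s)=\log g(e^{s_1},\dots,e^{s_M})$ and $\Theta_+=(0,\pi)^M$. The function $G$ is holomorphic near $\R^M$ and on the tubes $\R^M\pm i\Theta_+$, on which $0\le\pm\im G\le\pi$. For $\theta\in\R^M$ let $\mu_+(\theta)$ and $\mu_-(\theta)$ be the maximum and the minimum of $0,\theta_1,\dots,\theta_M$. The convex hull of $\Theta_+\cup(-\Theta_+)$ is $\Theta=\{\theta:\mu_+-\mu_-<\pi\}$.

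For $\delta>0$ let $F(s)=\exp(\pm iG(s)-\delta\sum s_k^2)$. Shifting the contour shows that the Fourier transform of $F|_{\R^M}$ is $O(e^{\theta\cdot\xi})$ for every $\theta\in\pm\Theta_+$, and hence for every $\theta\in\Theta$. By Fourier inversion, $F$ extends holomorphically to $\R^M+i\Theta$ and is bounded over compact subsets of $\Theta$. Since this holds for both signs, $G$ extends as well.

If $\mu_+(\theta)<p\pi<\pi+\mu_-(\theta)$, then $\theta\in p\Theta_+-(1-p)\Theta_+$. The three lines theorem applied to $F$, followed by $\delta\to0$, gives $-(1-p)\pi\le\im G\le p\pi$ on $\R^M+i\theta$. Varying $p$, we obtain $\mu_-(\theta)\le\im G\le\mu_+(\theta)$.

Now define $f(z)=z_Ne^{G(s)}$ on $\Omega_N$, where $s_k=\log(z_k/z_N)$. This function satisfies \eqref{eq:hom}. For $z\in\Pi^N$, its argument lies between the least and the greatest of the numbers $\arg z_k$, so $\re f(z)>0$.
\end{proof}

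The next lemma is a form of P\'alfia's representation theorem for globally monotone functions \cite{Pa}. We include a proof, which uses the familiar unitary dilation argument for Jensen's operator inequality.

\begin{lem}\label{lem:mono}
Let $f\in\cP_N(\C)$. The function $g=f(\cdot,1)$ is globally operator monotone on $\R_+^M$ if and only if $f\in\cB_N(\C)$.
\end{lem}

\begin{proof}
\textbf{Sufficiency.} Let $X$ be a commuting tuple of positive definite matrices. Diagonalizing $X$, we see that $g(X)$ is the Schur complement of $A(X)=\sum_{k\le M}A_k\otimes X_k+A_N\otimes I$. Thus
\[
\langle g(X)u,u\rangle=\min_h\langle A(X)(u,h),(u,h)\rangle,
\]
which increases with each $X_k$.

\textbf{Necessity.} We apply Lemma~\ref{lem:dual} with $Z=\R_+^M\times\{1\}$. Let $Y$ be admissible for $z^1,\dots,z^n\in Z$, and put $X_k=\operatorname{diag}(z_k^1,\dots,z_k^n)$, so that $X_N=I$. By \eqref{eq:adm}, $YX_k+X_kY^*\ge0$ for all $k$. Replacing $Y$ by $Y+\eps I$, we may assume that these inequalities are strict. For small $\tau>0$ the matrix $V=I-\tau Y$ then satisfies $VX_kV^*<X_k$ for all $k$, and in particular $VV^*<I$.

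Let $U$ be a unitary matrix with first block row $[V,\ (I-VV^*)^{1/2}]$. For $k\le M$ put
\[
S_k=U(X_k\oplus\eta I)U^*,\qquad T_k=X_k\oplus\omega I.
\]
If $\eta>0$ is small, the upper left block of $T_k-S_k$ is positive definite. Hence $S_k\le T_k$ for large $\omega$. Since $g\ge0$, the upper left block of the inequality $g(S)\le g(T)$ gives $Vg(X)V^*\le g(X)$. Letting $\tau\to0$ we get $Yg(X)+g(X)Y^*\ge0$, which is \eqref{eq:test}.
\end{proof}

\begin{thm}\label{thm:rect}
Let $E\subset\R^2$ be a product of two open intervals. Then every $g\in\cL(E)$ is globally operator monotone on $E$.
\end{thm}

\begin{proof}
Let $S\le T$ have joint spectra in $E$. Choose an open rectangle $I_1\times I_2$ that contains both spectra and has compact closure in $E$. Adding a constant, we may assume that $g>0$ on it. Let $\phi_k$ be a M\"obius automorphism of $\HH$ that maps $\R_+$ onto $I_k$. By Lemma~\ref{lem:hom}, Theorem~\ref{thm:three} and Lemma~\ref{lem:mono}, the function $g(\phi_1(x_1),\phi_2(x_2))$ is globally operator monotone on $\R_+^2$. Since $\phi_k^{-1}$ is operator monotone on $I_k$, it follows that $g(S)\le g(T)$.
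\end{proof}

\section{The case of four or more variables}\label{sec:four}

We write points of $\C^4$ as $z=(x,t)$ and $w=(x',t')$, with $x,x'\in\C^3$, and put $e=(0,0,0,1)$ and $|x|^2=x_1^2+x_2^2+x_3^2$. Let $\mathbf m(z)$ be the column of all monomials of degree four in $z$. For real forms $P$ and $Q$ of degrees five and four, the \emph{B\'ezoutian} is
\[
\operatorname{Bez}(x;t,t')=\frac{P(x,t)Q(x,t')-P(x,t')Q(x,t)}{t-t'}.
\]
A real symmetric matrix $G$ is a \emph{Gram matrix} for it if $\operatorname{Bez}(x;t,t')=\mathbf m(x,t')^TG\,\mathbf m(x,t)$.

Statements close to the following lemma appear in \cite{Ku} and \cite[Sections 5--6]{Bes21}.

\begin{lem}\label{lem:gram}
For every Gram matrix $G$ of the B\'ezoutian there is a real symmetric linear pencil $G(z)$ such that $G(e)=G$ and
\begin{equation}\label{eq:pol}
\mathbf m(w)^TG(z)\mathbf m(z)=P(z)Q(w).
\end{equation}
\end{lem}

\begin{proof}
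We first find some real symmetric pencil $G^0$ satisfying \eqref{eq:pol}. By bilinearity we may take $P=p^5$ and $Q=q^4$, where $p,q$ are linearly independent real linear forms. By Cramer's rule, the system
\[
p(z)\Phi_1+q(z)\Phi_2=P(z)Q(w),\qquad p(w)\Phi_1+q(w)\Phi_2=P(w)Q(z)
\]
has a solution consisting of polynomials of bidegree $(4,4)$ that are symmetric in $z,w$. Define $G^0$ by $\mathbf m(w)^TG^0(y)\mathbf m(z)=p(y)\Phi_1+q(y)\Phi_2$.

Return to general $P$ and $Q$. Interchanging $z$ and $w$ in \eqref{eq:pol} and subtracting shows that $G^0(e)$ is a Gram matrix. So the symmetric polynomial
\[
\Gamma(z,w)=\mathbf m(w)^T(G-G^0(e))\mathbf m(z)
\]
vanishes when $x'=x$ and, by bihomogeneity, whenever $x$ and $x'$ are proportional. The $2\times2$ minors of a generic matrix generate a prime ideal, so
\[
\Gamma=\sum_{j<k}(x_jx_k'-x_kx_j')\,\Gamma_{jk}.
\]
The $\Gamma_{jk}$ can be taken real, of bidegree $(3,3)$, and antisymmetric in $z,w$. Let $\det_{jk}(z,w,y)$ be the determinant formed from the coordinates $x_j,x_k,t$ of $z,w,y$. The polynomial $\sum_{j<k}\det_{jk}(z,w,y)\Gamma_{jk}(z,w)$ is linear in $y$, and is symmetric of bidegree $(4,4)$ in $z,w$. It vanishes for $y=z$ and equals $\Gamma$ for $y=e$. Adding the corresponding pencil to $G^0$ gives $G(z)$.
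\end{proof}

\begin{prop}\label{prop:ex}
There are real forms $P,Q$ of degrees five and four in four variables, and a point $y\in\R_+^4$, such that $f=P/Q$ belongs to $\cP_4(\C)$ and
\begin{enumerate}
\item[(i)] $Q\,D_yP-P\,D_yQ$ is not a sum of squares of polynomials;
\item[(ii)] $f(\cdot,1)\in\cL(\R_+^3)$.
\end{enumerate}
\end{prop}

\begin{proof}
We work in the coordinates $(x,t)$ and change the basis at the end. Put $h=x_2^2-x_3^2$ and
\[
\mathbf c=(2x_1x_2,\ h,\ 0),\qquad \mathbf b=\big(x_2(2x_1^2+h),\ x_1h,\ 2x_1x_2x_3\big).
\]
Direct expansion gives
\begin{equation}\label{eq:bc}
\mathbf b\cdot\mathbf b=(x_1^2+x_2^2)\,\mathbf c\cdot\mathbf c,\qquad
\mathbf b\cdot\mathbf c=x_1\,\mathbf c\cdot\mathbf c+2x_1x_2^2h.
\end{equation}
These vectors are obtained from the known expression of $(1+s^2)$ times Motzkin's polynomial as a sum of three squares. For $0<\eps<1$ and $C>0$ define
\begin{gather*}
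p=\mathbf c\cdot\mathbf c+\eps|x|^4,\qquad q=\mathbf b\cdot\mathbf c,\\
\rho=x_1^2+x_2^2+\eps x_3^2,\qquad \sigma=x_3^2+\eps(x_1^2+x_2^2),\\
Q_1=t^2-\rho,\qquad Q_2=Q_1-\sigma=t^2-(1+\eps)|x|^2,
\end{gather*}
and
\begin{equation}\label{eq:ex}
f=\frac PQ=\frac{tp+q}{Q_1Q_2}+C\Big(t-\frac{t|x|^2}{Q_2}\Big),\qquad Q=Q_1Q_2.
\end{equation}
Let $L=\{(x,t)\in\R^4:\ t>\sqrt{1+\eps}\,|x|\}$. This cone lies in the forward cones of both Lorentz forms $Q_1,Q_2$. Hence $Q(z)\ne0$ if $z\in L$ or $\im z\in L$. The point $y=(\eps-1,0,0,1)$ belongs to $L$.

\textbf{Step 1: choice of $\eps$.} On the quadric $Q_1=0$ we have $P=tp+q$ and $Q_2=-\sigma$. There the Wronskian in (i) equals
\begin{equation}\label{eq:wr}
(tp+q)\,\sigma\,D_yQ_1=2(tp+q)\,\sigma\,\big(t+(1-\eps)x_1\big),
\end{equation}
which does not depend on $C$. Map the real $(s,\eta)$-plane into this quadric by
\[
t+x_1=1,\qquad t-x_1=s^2+\eps\eta^2,\qquad x_2=s,\qquad x_3=\eta.
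\]
Then \eqref{eq:wr} becomes a polynomial in $(s,\eta)$ of bounded degree. By \eqref{eq:bc}, as $\eps\to0$ it converges to
\begin{multline*}
2\eta^2\big[(1-s^2)^2s^2+(s^2-\eta^2)^2+(1-s^2)s^2(s^2-\eta^2)\big]\\
=2\big(s^2\eta^2+\eta^6+s^4\eta^4-3s^2\eta^4\big).
\end{multline*}
This limit is not a sum of squares, by Motzkin's argument (see \cite{Re}). Indeed, its Newton polygon would force each squared polynomial to be a combination of $s\eta$, $\eta^3$, $s^2\eta^2$ and $s\eta^2$, and the coefficient of $s^2\eta^4$ would then be nonnegative. The sums of squares of bounded degree form a closed cone. So we can fix $\eps>0$ such that (i) holds for every $C$.

\textbf{Step 2: choice of $C$.} We show that for large $C$ the B\'ezoutian has a positive definite Gram matrix. Write $Q_k'=Q_k(x,t')$ and
\[
H=p\,(tt'+\rho)+q\,(t+t').
\]
The divided difference in $t$ of $-(tp+q)/Q_1$ is $H/(Q_1Q_1')$, and that of $-(tp+q)/Q_2$ is $(H+\sigma p)/(Q_2Q_2')$. Using $1/(Q_1Q_2)=\sigma^{-1}(1/Q_2-1/Q_1)$, we obtain
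\begin{equation}\label{eq:bez}
\begin{split}
\operatorname{Bez}={}&\sigma H-H(Q_1+Q_1')-p\,Q_1Q_1'\\
&+C\,Q_1Q_1'\big[Q_2Q_2'+|x|^2tt'+(1+\eps)|x|^4\big].
\end{split}
\end{equation}
The space of quartic forms in $(x,t)$ is $V_1\oplus Q_1V_2$, where $V_1$ consists of the quartic forms of degree at most one in $t$, and $V_2$ of all quadratic forms. By \eqref{eq:bc},
\[
H=(t\mathbf c+\mathbf b)\cdot(t'\mathbf c+\mathbf b)+\eps x_3^2\,\mathbf c\cdot\mathbf c+\eps|x|^4(tt'+\rho).
\]
The forms $\sigma$, $\rho$ and $|x|^2$ are positive combinations of $x_1^2,x_2^2,x_3^2$. Hence $\sigma H=\sum v_i(x,t)v_i(x,t')$ with real forms $v_i\in V_1$, and those coming from the last term of $H$ already span $V_1$. Likewise, the bracket in \eqref{eq:bez} is $\sum u_i(x,t)u_i(x,t')$ with real forms $u_i$ that span $V_2$.

The polynomial $H$ is a combination of products $v(x,t)u(x,t')$ with $v\in V_1$ and $u\in V_2$, and $p$ is a combination of products of two elements of $V_2$. Therefore, with respect to $V_1\oplus Q_1V_2$, the B\'ezoutian has a Gram matrix
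\[
G=\begin{bmatrix}G_{11}&G_{12}\\ G_{12}^T&G_{22}+CG_{22}'\end{bmatrix},\qquad G_{11}>0,\quad G_{22}'>0,
\]
whose blocks $G_{jk}$ and $G_{22}'$ do not depend on $C$. Fix $C$ so large that $G>0$.

\textbf{Step 3: choice of a basis.} Let $G(z)$ be the pencil given by Lemma~\ref{lem:gram}. For small $\delta>0$ the vectors
\[
a_1=(0,\delta,0,1),\quad a_2=(0,0,\delta,1),\quad a_3=(0,-\delta,-\delta,1),\quad a_4=y-\delta e
\]
form a basis, lie in $L$, and satisfy $G(a_k)>0$ for $k=1,2,3$. Moreover, $y=\frac\delta3(a_1+a_2+a_3)+a_4$ has positive coordinates in this basis.

The function $f/t$ is bounded on the open cone generated by the $a_k$. Choose $C'>0$ so that $\tilde f=f+C't$ is positive there. Passing from $f$ to $\tilde f$ changes $P$ by a multiple of $Q$, and so does not affect \eqref{eq:wr}. Put
\[
z(\zeta)=\zeta_1a_1+\zeta_2a_2+\zeta_3a_3+a_4,\qquad g(\zeta)=\tilde f(z(\zeta)).
\]
The denominator $Q(z(\zeta))$ has no zeros on $\HH^3\cup\R_+^3$. By \eqref{eq:pol}, with $z=z(\zeta)$ and $w=z(\omega)$,
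\[
g(\zeta)-\overline{g(\omega)}=\sum_{k=1}^3(\zeta_k-\bar\omega_k)\left[\frac{\mathbf m(w)^*G(a_k)\mathbf m(z)}{\overline{Q(w)}\,Q(z)}+C'\right].
\]
The kernels in brackets are PSD, so $g\in\cL(\R_+^3)$. By Lemma~\ref{lem:hom}, the function $\tilde f$, written in the basis $a_1,\dots,a_4$, belongs to $\cP_4(\C)$. It has properties (i) and (ii).
\end{proof}

\begin{thm}\label{thm:four}
Let $N\ge4$ and let $K\subset\R^N$ be a cone. There is a rational function $F\in\cP_K(\C)$ with real coefficients such that $F\,I_\cU\notin\cB_K(\cU)$ for every $\cU\ne\{0\}$.
\end{thm}

\begin{proof}
Take $f$ and $y$ from Proposition~\ref{prop:ex}. Choose $e\in K$ and a linear form $\ell$ that is positive on $\overline K\setminus\{0\}$, with $\ell(e)=1$. Choose a real linear map $\Lambda_0$ with $\Lambda_0e=0$ whose range is a complement of $\R y$ in $\R^4$. For small $\delta>0$, the map $\Lambda x=\ell(x)y+\delta\Lambda_0x$ is surjective, sends $K$ into $\R_+^4$, and sends $e$ to $y$.

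Thus $F=f\circ\Lambda\in\cP_K(\C)$. Its Wronskian in the direction $e$ is $(Q\,D_yP-P\,D_yQ)\circ\Lambda$, which is not a sum of squares because $\Lambda$ has a right inverse. By Corollary~\ref{cor:rat}(ii), $F\notin\cB_K(\C)$. A representation of $F\,I_\cU$ could be compressed to $\C u\oplus\cH$, for a unit vector $u\in\cU$, and would give one of $F$.
\end{proof}

\begin{thm}\label{thm:mcc}
For every $M\ge3$ there is a rational function in $\cL(\R_+^M)$ that is not globally operator monotone on $\R_+^M$.
\end{thm}

\begin{proof}
The function $f$ of Proposition~\ref{prop:ex} is not in $\cB_4(\C)$, by Corollary~\ref{cor:rat}(ii). By Lemma~\ref{lem:mono}, the function $f(\cdot,1)\in\cL(\R_+^3)$ is not globally operator monotone. For $M>3$, regard it as a function that does not depend on the remaining variables.
\end{proof}

\section{Conclusion and open problems}\label{sec:concl}

The results of the preceding sections can be stated together as follows.

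\begin{thm}\label{thm:fin}
Let $N\ge2$ and $n\ge1$. Let $K\subset\R^N$ be a cone, let $\cU\ne\{0\}$ be a Hilbert space, and let $\iota$ be an anti-unitary involution of $\cU$. Each of the following statements holds if and only if $N\le3$:
\begin{enumerate}
\item[(i)] $\cB_K(\cU)=\cP_K(\cU)$;
\item[(ii)] $\iota\R\cB_N(\cU)=\iota\R\cP_N(\cU)$;
\item[(iii)] $\cB_N^{n\times n}=\cP_N^{n\times n}$;
\item[(iv)] $\R\cB_N^{n\times n}=\R\cP_N^{n\times n}$;
\item[(v)] every $f\in\cP_N(\cU)$ satisfies the operator inequality \eqref{eq:calc};
\item[(vi)] every function in $\cL(\R_+^{N-1})$ is globally operator monotone on $\R_+^{N-1}$.
\end{enumerate}
\end{thm}

\begin{proof}
For $N\le3$, statements (i) and (ii) follow from Theorem~\ref{thm:three}, and (iii) and (iv) then follow from Corollary~\ref{cor:rat}(i). For $N\ge4$ all four fail by Theorem~\ref{thm:four}. Statement (v) is equivalent to (i) for $K=\R_+^N$, by the theorem of \cite{KV} quoted in the Introduction. Statement (vi) is L\"owner's theorem for $N=2$, holds for $N=3$ by Theorem~\ref{thm:rect}, and fails for $N\ge4$ by Theorem~\ref{thm:mcc}.
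\end{proof}

Thus in three variables the operator condition in the main theorem of \cite{KV} can be replaced by positivity at scalar points, and three is the largest number of variables for which this is possible. Proposition~\ref{prop:ex} shows more: in four variables the operator condition is not even implied by the Agler decomposition \eqref{eq:loewner} of the de-homogenized function.

Two questions are not settled here. The first is the remaining case of the Champagne conjecture.

\begin{prob}
Does Theorem~\ref{thm:rect} hold for every open convex set $E\subset\R^2$?
\end{prob}

The second arises because the proof of Theorem~\ref{thm:three} uses separation and compactness, and gives no sharp control of the size of the pencil.

\begin{prob}
What is the least dimension of $\cH$ in a representation of a given function in $\cP_3^{n\times n}$ or $\R\cP_3^{n\times n}$?
\end{prob}

\begin{thebibliography}{99}
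\bibitem{Ag} J.~Agler, \emph{On the representation of certain holomorphic functions defined on a polydisc}, Oper. Theory Adv. Appl. \textbf{48} (1990), 47--66.
\bibitem{AM} J.~Agler and J.~E.~McCarthy, \emph{Distinguished varieties}, Acta Math. \textbf{194} (2005), 133--153.
\bibitem{AMY} J.~Agler, J.~E.~McCarthy and N.~J.~Young, \emph{Operator monotone functions and L\"owner functions of several variables}, Ann. of Math. \textbf{176} (2012), 1783--1826; corrected version, arXiv:1009.3921.
\bibitem{BKV} J.~A.~Ball and D.~S.~Kaliuzhnyi-Verbovetskyi, \emph{Rational Cayley inner Herglotz--Agler functions: positive-kernel decompositions and transfer-function realizations}, Linear Algebra Appl. \textbf{456} (2014), 138--156.
\bibitem{Bes} M.~F.~Bessmertny\u\i, \emph{Functions of several variables in the theory of finite linear structures}, Ph.D. thesis, Kharkov, 1982 (in Russian).
\bibitem{Bes21} M.~F.~Bessmertny\u\i, \emph{Representation of rational positive real functions of several variables by means of positive long resolvent}, arXiv:2103.02541.
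\bibitem{BPT} K.~Bickel, J.~E.~Pascoe and R.~Tully-Doyle, \emph{Analytic continuation of concrete realizations and the McCarthy Champagne conjecture}, arXiv:2009.14188.
\bibitem{KV} D.~S.~Kalyuzhny\u\i-Verbovetzki\u\i, \emph{On the Bessmertny\u\i\ class of homogeneous positive holomorphic functions of several variables}, arXiv:math/0301107.
\bibitem{Kn} G.~Knese, \emph{Determinantal representations of semi-hyperbolic polynomials}, arXiv:1308.6556.
\bibitem{Ku} M.~Kummer, \emph{Determinantal representations and B\'ezoutians}, Math. Z. \textbf{285} (2017), 445--459.
\bibitem{KPV} M.~Kummer, D.~Plaumann and C.~Vinzant, \emph{Hyperbolic polynomials, interlacers, and sums of squares}, Math. Program. \textbf{153} (2015), 223--245.
\bibitem{Pa} M.~P\'alfia, \emph{Analytic lifts of operator concave functions}, arXiv:2009.12515.
\bibitem{PV} D.~Plaumann and C.~Vinzant, \emph{Determinantal representations of hyperbolic polynomials: an elementary approach}, J. Symbolic Comput. \textbf{57} (2013), 48--60.
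\bibitem{Re} B.~Reznick, \emph{Some concrete aspects of Hilbert's 17th problem}, Contemp. Math. \textbf{253} (2000), 251--272.
\end{thebibliography}

\end{document}
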